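\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Sch}{\mathcal S}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Escaping sets of Nevanlinna functions:\\ a short proof of the dimension formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cui showed that if a transcendental meromorphic function has a polynomial
Schwarzian derivative of degree $m$, and $\infty$ is not an asymptotic value,
then its escaping set has Hausdorff dimension $(m+2)/(m+4)$. We give a short
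proof which needs no asymptotic formulas for the poles or residues. Its main
step is the observation that every large circle about the origin meets the
preimage of a line separating two asymptotic values.

\medskip
\emph{Mathematics Subject Classification}: 30D05 (primary), 37F10 (secondary).

\medskip
\emph{Keywords}: Nevanlinna functions, escaping sets, Hausdorff dimension,
Koebe's distortion theorem.
\end{abstract}

\section{Introduction and main result}

The \emph{escaping set} of a transcendental meromorphic function
$f:\C\to\hC$ is
\[
\I(f)=\{z\in\C:\ f^n(z)\to\infty\ \text{as}\ n\to\infty\}.
\]
Its systematic study began with Eremenko \cite{Er}; see \cite{BR} for a survey.
McMullen \cite{McM} found that it has Hausdorff dimension two for exponential
maps. Bergweiler and Kotus \cite{BK} showed that the dimension is less than two
for functions of finite order with a bounded set of finite singular values and
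poles of bounded multiplicity, provided that $\infty$ is not an asymptotic
value. For $\lambda\tan z$ it equals $1/2$, by work of Ga{\l}\k{a}zka and Kotus
\cite{GK}.

The tangent is the basic example of a \emph{Nevanlinna function}, that is, a
transcendental meromorphic function whose Schwarzian derivative
\[
\Sch_f=\left(\frac{f''}{f'}\right)'-\frac12\left(\frac{f''}{f'}\right)^2
\]
is a polynomial. For $R>0$ put
\[
\J_R(f)=\{z\in\C:\ R<|f^n(z)|<\infty\ \text{for all}\ n\ge0\}.
\]
(Imposing the condition only for $n\ge1$, or admitting the countably many
prepoles, does not change the dimension of this set.) We give a new proof of the
main theorem of \cite{Cui}.

\begin{theorem}[Cui]\label{main}
Suppose that $f$ is a Nevanlinna function, that $\Sch_f$ has degree $m$, and that
$\infty$ is not an asymptotic value of $f$. Then
\[
\dim\I(f)=\lim_{R\to\infty}\dim\J_R(f)=\frac{m+2}{m+4}.
\]
\end{theorem}

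The proof in \cite{Cui} obtains asymptotic formulas for the poles $a_j$ and
residues $b_j$ from the Liouville transformation and Hille's method of asymptotic
integration. It then estimates densities in order to apply McMullen's criterion
\cite{McM}. Later Mayer and Urba\'nski \cite{MU} proved, for a much larger class
of functions, that $\dim\I(f)$ is the critical exponent of a series introduced in
\cite{BK}. For simple poles the series is $\sum(|b_j|/|a_j|^2)^t$. Their lower
bound rests on Bowen's formula for non-autonomous iterated function systems
\cite{RU}, and the exponent still has to be computed for the function at hand.

We compute the exponent without locating the poles, and without bounding their
number or any individual residue from below. A topological argument gives
$\sum|b_j|/|a_j|=\infty$. Together with an \emph{upper} bound for the residues,
this forces divergence at $t=(m+2)/(m+4)$. A product measure then turns
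divergence into the lower bound for the dimension. The only fact about Nevanlinna
functions that we quote is the classical one, also used in \cite{Cui}, that they
have finitely many asymptotic values. Its usual proof goes through the associated
differential equation, but we need only this qualitative statement.

\begin{remark}
The cover used for the upper bound is that of \cite{BK}. Passing to the
coordinate $1/z$ and using finite sets of inverse branches which vary with time
are ideas from \cite{MU}. What we add there is a direct estimate in place of
Bowen's formula. Such estimates are familiar from Good's theorem \cite{Good} on
continued fractions whose digits tend to infinity and from its extensions; see
\cite{NT}. Lemmas~\ref{res} and~\ref{count} are standard arguments. We have not
seen Lemma~\ref{chain}, or its use in Lemma~\ref{series}, in the literature.
\end{remark}

\begin{remark}
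The proof gives slightly more than Theorem~\ref{main}: the set $\I(f)$ has
positive Hausdorff measure in dimension $(m+2)/(m+4)$.
\end{remark}

\noindent\emph{Notations.} We write $\dim$ for Hausdorff dimension, $\diam$ for
Euclidean diameter, $D(z,r)$ for an open disk and $\Delta$ for the closed unit
disk. The letter $C$ denotes positive constants which depend only on $f$ and may
change from line to line. Throughout, $f$ is as in Theorem~\ref{main}, and
\[
\Sch_f=2p,\qquad d=\frac{m+2}{m+4}.
\]

\section{Preliminaries}

We use the following classical results.
\begin{itemize}
\item[(N)] A Nevanlinna function has only finitely many asymptotic values
\cite[\S9]{Nev32}.
\item[(C)] If a meromorphic function $f$ has no critical points and its set $A$
of asymptotic values is finite, then
$f:\C\setminus f^{-1}(A)\to\hC\setminus A$ is a covering map
\cite[Chapter~XI]{Nev70}.
\item[(K)] (Koebe; see \cite[Chapter~1]{Pom}.) Let $\Omega\subset\C$ be a simply
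connected domain containing $0$. The univalent maps $h:\Omega\to\C$ with $h(0)=0$
and $h'(0)=1$ form a compact family. In particular, for each compact
$X\subset\Omega$ there is $K\ge1$ such that every univalent $h:\Omega\to\C$
satisfies
\begin{equation}\label{koebe}
K^{-1}|h'(0)|\,|u-v|\le|h(u)-h(v)|\le K|h'(0)|\,|u-v|\qquad(u,v\in X).
\end{equation}
\end{itemize}

\noindent\emph{Inverse branches.} A critical point or multiple pole of $f$ would
be a pole of $\Sch_f$. So $f$ is locally univalent, and (C) applies. By (N) and
our hypothesis, the set $A$ of asymptotic values is a finite subset of $\C$.
Conjugating $f$ by a dilation, which does not affect the theorem, we may assume
that $A\subset D(0,1/3)$.

Let $a_1,a_2,\dots$ be the poles of $f$, ordered by modulus, and let $b_j$ be the
residue at $a_j$. In all series over the poles we omit the term with $a_j=0$, if
there is one. Call a simply connected domain $\Omega\subset\C$ \emph{admissible}
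if $0\in\Omega$ and $1/u\notin A$ for all $u\in\Omega$. For example, $D(0,3)$ is
admissible. By (C), on an admissible domain there are univalent maps
$g_j:\Omega\to\C$ with
\begin{equation}\label{branch}
f(g_j(u))=\frac1u,\qquad g_j(0)=a_j,\qquad g_j'(0)=b_j .
\end{equation}
Their images are pairwise disjoint, and the union of these images is
$\{z:1/f(z)\in\Omega\}$.

\bigskip
\noindent\emph{Poles and residues.} We begin with two upper bounds. The first is
a form of the Kraus--Nehari inequality; cf.\ \cite{Neh}.

\begin{lemma}\label{res}
We have $|b_j|^2|a_j|^m\le C$ for all $j$.
\end{lemma}

\begin{proof}
Take $\Omega=D(0,3)$. Since $f\circ g_j$ is a M\"obius map, the chain rule for
the Schwarzian derivative gives $2p(a_j)b_j^2+\Sch_{g_j}(0)=0$. The maps
$(g_j-a_j)/b_j$ lie in the compact family of (K), so $\Sch_{g_j}(0)$ is bounded.
Finally, $|a_j|^m\le C|p(a_j)|$ with at most finitely many exceptions.
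\end{proof}

\begin{lemma}\label{count}
We have $\sum|a_j|^{-s}<\infty$ for $s>(m+2)/2$.
\end{lemma}

\begin{proof}
The function $1/f'$ is entire, and its zeros are the $a_j$, all double. Hence
$1/f'=w^2$ with $w$ entire, and differentiation gives $w''+pw=0$. For $r\ge1$
take $k=Cr^{m/2}\ge1$ such that $|p|\le k^2$ on $D(0,r)$. There the vector
$Y=(kw,w')$ satisfies $\|Y'\|\le k\|Y\|$. Gronwall's inequality along radii
yields $|w|\le(|w(0)|+|w'(0)|)e^{kr}$ on $D(0,r)$. So $w$ has order at most
$(m+2)/2$, and the claim follows from Jensen's formula.
\end{proof}

The next lemma is the only lower bound that we need. In particular, it shows that
there are infinitely many poles.

\begin{lemma}\label{chain}
We have $\sum|b_j|/|a_j|=\infty$.
\end{lemma}

\begin{proof}
The set $A$ has at least two points. Otherwise $\hC\setminus A$ would be simply
connected, and (C) would make the transcendental function $f$ injective on the
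connected set $\C\setminus f^{-1}(A)$, which is impossible.

Choose a line $L$ which avoids $A\cup\{0\}$ and separates two points
$\alpha,\beta\in A$. For large $r$, the circle $|z|=r$ meets an asymptotic curve
for $\alpha$ and one for $\beta$, at points where the values of $f$ lie on
opposite sides of $L$. Being connected, it contains a point $z$ with
$f(z)\in L\cup\{\infty\}$.

The image of $L\cup\{\infty\}$ under $\zeta\mapsto1/\zeta$ is a circle through
$0$. Divide it into two closed semicircles, each with an endpoint at $0$. A thin
neighbourhood of either semicircle is admissible. Hence $z=g_j(u)$ for some $j$
and some $u$ on one of the semicircles. Applying \eqref{koebe} to that
semicircle, with $v=0$, we get $|z-a_j|\le C|b_j|$. Thus the intervals
\[
\bigl[\,|a_j|-C|b_j|,\ |a_j|+C|b_j|\,\bigr]
\]
cover a half-line $[r_0,\infty)$.

Suppose that the series converges. Then for all but finitely many $j$ we have
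$C|b_j|\le|a_j|/2$, so that the $j$-th interval has measure at most
$4C|b_j|/|a_j|$ with respect to $dr/r$. Some half-line therefore has finite
measure with respect to $dr/r$, a contradiction.
\end{proof}

For $a_j\neq0$ put $\lambda_j=|b_j|/|a_j|^2$.

\begin{lemma}\label{series}
The series $\sum\lambda_j^t$ converges for $t>d$ and diverges for $t=d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{res} we have $\lambda_j\le C|a_j|^{-(m+4)/2}$, so convergence for
$t>d$ follows from Lemma~\ref{count}. Lemma~\ref{res} also gives
\[
\frac{|b_j|}{|a_j|}=\lambda_j^d\,\bigl(|b_j|^2|a_j|^m\bigr)^{1/(m+4)}
\le C\lambda_j^d ,
\]
so divergence for $t=d$ follows from Lemma~\ref{chain}.
\end{proof}

\section{The estimate of the Hausdorff dimension}

Every escaping point is mapped into $\J_R(f)$ by some iterate. Since $f$ is
locally univalent, taking preimages does not increase dimension, and so
$\dim\I(f)\le\dim\J_R(f)$ for every $R$. It thus suffices to show that
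$\limsup_{R\to\infty}\dim\J_R(f)\le d$ and that $\dim\I(f)\ge d$.

From now on $\Omega=D(0,3)$. At most one of the domains $g_j(\Omega)$ contains
$0$. For all other $j$ the maps $\varphi_j=1/g_j:\Omega\to\C\setminus\{0\}$ are
univalent, have disjoint images, and satisfy $\varphi_j(0)=1/a_j$ and
$|\varphi_j'(0)|=\lambda_j$. By \eqref{koebe} there is $K\ge1$ such that
\begin{equation}\label{lip}
K^{-1}\lambda_j|u-v|\le|\varphi_j(u)-\varphi_j(v)|\le K\lambda_j|u-v|
\qquad(|u|,|v|\le2).
\end{equation}
If $i\ne j$ and $u,v\in\Delta$, then the segment from $\varphi_j(u)$ to
$\varphi_i(v)$ leaves $\varphi_j(D(0,2))$. So it contains a point $\varphi_j(u')$
with $|u'|=2$, and \eqref{lip} gives
\begin{equation}\label{sep}
|\varphi_j(u)-\varphi_i(v)|\ge K^{-1}\lambda_j\qquad(u,v\in\Delta,\ i\ne j).
\end{equation}
Since $\lambda_j\to0$ and $a_j\to\infty$, we have $\varphi_j\to0$ uniformly on
$\Delta$. Fix $N_0$ such that, for $j\ge N_0$, the map $\varphi_j$ is defined,
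$\varphi_j(\Delta)\subset\Delta$ and $K\lambda_j\le1/2$. For indices
$j_k\ge N_0$ put
\[
\Delta(j_1,\dots,j_n)=\varphi_{j_1}\circ\dots\circ\varphi_{j_n}(\Delta).
\]
By \eqref{lip}, this set has diameter at most
$2\prod_{k=1}^nK\lambda_{j_k}\le2^{1-n}$.

\bigskip
\noindent\emph{The upper bound.} Let $t>d$. By Lemma~\ref{series} there is
$N\ge N_0$ with $\sum_{j\ge N}(K\lambda_j)^t\le1/2$. Let $R\ge1$ be so large that
$g_j(\Delta)\subset D(0,R)$ for $j<N$.

For $z\in\J_R(f)$ put $u_n=1/f^n(z)\in\Delta$. For each $n\ge1$ we have
$f^{n-1}(z)=g_{j_n}(u_n)$ with some $j_n$, and $j_n\ge N$ by the choice of $R$.
Thus $u_{n-1}=\varphi_{j_n}(u_n)$, and $1/z\in\Delta(j_1,\dots,j_n)$ for all $n$.
Since
\[
\sum_{j_1,\dots,j_n\ge N}\bigl(\diam\Delta(j_1,\dots,j_n)\bigr)^t
\le2^t\Bigl(\sum_{j\ge N}(K\lambda_j)^t\Bigr)^n\le2^{t-n}\to0,
\]
and inversion preserves dimension, we obtain $\dim\J_R(f)\le t$ for all large
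$R$.

\bigskip
\noindent\emph{The lower bound.} By Lemma~\ref{series} we can cut
$\{j:j\ge N_0\}$ into consecutive finite blocks $P_1,P_2,\dots$ with
$\sum_{j\in P_k}\lambda_j^d\ge(2K)^d$. We run through these blocks slowly. Put
$c=\min_{j\in P_1}\lambda_j$, and let $B_n=P_k$, where $k\le n$ is maximal
subject to $\min_{j\in P_k}\lambda_j\ge c2^{-n}$. The value $k=1$ always
qualifies, and each fixed $k$ qualifies for all large $n$. Hence
\begin{equation}\label{blocks}
\sum_{j\in B_n}\lambda_j^d\ge(2K)^d,\qquad
\min_{j\in B_n}\lambda_j\ge c2^{-n},\qquad \min B_n\to\infty .
\end{equation}

Let $\Sigma=\prod_{n\ge1}B_n$. For $\omega=(j_n)\in\Sigma$ the nested compact
sets $\Delta(j_1,\dots,j_n)$ shrink to a point $\pi(\omega)$, which depends
continuously on $\omega$. Let $u_n\in\Delta$ be the point determined in the same
way by $(j_{n+1},j_{n+2},\dots)$. Then $u_0=\pi(\omega)$ and
$u_{n-1}=\varphi_{j_n}(u_n)$. So no $u_n$ is zero, and $u_n\to0$ because
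$j_n\to\infty$. By \eqref{branch} we have $f(1/u_{n-1})=1/u_n$. Therefore
$1/\pi(\omega)\in\I(f)$.

Let $\mu$ be the product probability measure on $\Sigma$ under which the $n$-th
entry equals $j\in B_n$ with probability
\[
\frac{\lambda_j^d}{\sum_{i\in B_n}\lambda_i^d}
\le\Bigl(\frac{\lambda_j}{2K}\Bigr)^d\le4^{-d}.
\]
In particular, $\mu$ has no atoms. We claim that every closed set $X\subset\C$
satisfies
\begin{equation}\label{mass}
\mu(\pi^{-1}(X))\le(2K/c)^d(\diam X)^d .
\end{equation}
We may assume that $\pi^{-1}(X)$ has at least two elements. Let $j_1,\dots,j_n$,
with $n\ge0$, be the longest initial segment common to all its elements. Then
\[
\mu(\pi^{-1}(X))\le\prod_{k=1}^n\Bigl(\frac{\lambda_{j_k}}{2K}\Bigr)^d .
\]
On the other hand, two of its elements differ in place $n+1$. Using \eqref{sep}
and \eqref{blocks} at that place, and then \eqref{lip} $n$ times, we find that
\[
\diam X\ge\frac{c2^{-n-1}}{K}\prod_{k=1}^n\frac{\lambda_{j_k}}{K}
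=\frac{c}{2K}\prod_{k=1}^n\frac{\lambda_{j_k}}{2K}.
\]
This proves \eqref{mass}. Consequently every countable cover of $\pi(\Sigma)$ by
closed sets $X_i$ satisfies $\sum(\diam X_i)^d\ge(c/(2K))^d$. So $\pi(\Sigma)$
has positive $d$-dimensional Hausdorff measure, and the same holds for its image
under inversion, which lies in $\I(f)$. Hence $\dim\I(f)\ge d$, and
Theorem~\ref{main} is proved.\qed

\end{document}
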